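\documentclass[prl,preprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Skyrmions and binding energies below one percent for all nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The binding energy of a nucleus is less than $1\%$ of its mass, whereas standard Skyrmions are bound by around $10\%$. Naya and Sutcliffe found numerically that rho mesons lower this to $3\%$ for light nuclei, and suggested that heavier mesons would complete the convergence to nuclear data. Here we give new masses and couplings for their theory of pions and rho mesons, with the physical ratio of the two masses, and prove that the classical binding energy is then below $1\%$ for every baryon number. We also determine the effect of the heavier mesons when the original parameters are kept. With $K$ vector mesons the largest fractional binding energy is asymptotic to an explicit constant times $(\log K)^3/K^{3/2}$. It therefore drops below $1\%$ at a finite level, but the Skyrmions shrink to zero size as $K\to\infty$.
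\end{abstract}
\maketitle

At low energies, and for a large number of colours, quantum chromodynamics becomes a theory of mesons in which baryons are solitons \cite{Wi}. The Skyrme model \cite{Sk} is the simplest theory of this kind. It contains only pions, and its solitons, known as Skyrmions, are used to describe nuclei. A long-standing obstacle is that their binding energies are about ten times too large.

Sutcliffe \cite{Su1} obtained a Skyrme model with a tower of vector mesons by dimensional deconstruction of Yang-Mills theory, building on the instanton holonomy construction of Atiyah and Manton \cite{AM}. For massless pions the full tower has no binding energy, and a numerical evaluation with the first two vector mesons gives an upper limit of $5\%$ \cite{Su2}. Keeping only the rho meson, Naya and Sutcliffe computed binding energies of about $4\%$ for massless pions \cite{NS1}. For massive pions they found at most $3\%$ up to baryon number eight, together with a realistic cluster structure \cite{NS2}. Smaller binding energies have been reached by other means, namely by changing the pion sector \cite{ASW,Ha,GHS} or, in numerical work on light nuclei, by using the omega meson \cite{GS}.

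Two questions were left open. The first \cite{NS1} is whether the theory of pions and rho mesons has a better set of parameters, the difficulty being that the Yang-Mills energy bound is unavailable once the parameters no longer come from deconstruction. The second \cite{NS2} is whether Skyrmions with massive pions converge to nuclei as the rest of the tower is restored. In this letter we answer both analytically. We find parameters for which there is a new topological bound, and an explicit field that comes within $1\%$ of it. We then derive the exact leading behaviour of the binding energy and of the size of the nucleon along the tower. No simulations are involved, and the decimals in our estimates are evaluations of closed formulae.

The fields are the Skyrme field $U\in SU(2)$, with currents $R_i=\partial_iU\,U^{-1}$, and the rho meson fields $\rho_i\in\mathfrak{su}(2)$. For $\mathfrak{su}(2)$-valued vectors we write $X\cdot Y=X_iY_i$ and
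\be
(X\times Y)_k=\tfrac12\epsilon_{ijk}[X_i,Y_j],\qquad DX=\mathrm{curl}\,X-R\times X .
\ee
The baryon number is $B=\int{\cal B}\,d^3x$, where $24\pi^2{\cal B}=-\Tr(R\cdot(R\times R))$. Collecting terms, the static energy of \cite{NS1,NS2} is
\begin{multline}
E=\int\Big(-\Tr\Big\{\frac{c_1}{2}R^2+\frac{c_2}{8}(R\times R)^2+\frac14(D\rho)^2+\frac{\mu^2}{4}\rho^2
+2c_3\,D\rho\cdot(\rho\times\rho)\\
+2c_4(\rho\times\rho)^2+\big(8c_5-\tfrac14\big)(R\times\rho)^2
-2(R\times R)\cdot(c_6D\rho+c_7\,\rho\times\rho)\Big\}\\
+\gamma\,\Tr(1-U)\Big)\,d^3x .
\label{energy}
\end{multline}
Here $\mu$ is the rho meson mass and $\gamma=m^2c_1^2/c_2$, with $m$ the pion mass in Skyrme units. The values used in \cite{NS2} include $c_1=0.141$, $c_2=0.198$, $\mu=1/\sqrt2$ and $m=0.526$.

In each model below, $E_B$ denotes the infimum of the energy over smooth fields of baryon number $B\ge1$ that equal the vacuum outside some ball. Fields that approach the vacuum as $O(r^{-2})$, with first derivatives $O(r^{-3})$, may also be used as trial fields, because a distant cutoff changes their energy arbitrarily little. The fractional binding energy is
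\be
\beta_B=1-\frac{E_B}{BE_1}.
\ee
Placing $B$ single Skyrmions in disjoint balls shows that $\beta_B\ge0$.

Our new couplings depend on $\mu$ and on one further parameter $\nu$,
\be
c_1=c_2=\frac18,\quad c_3=\frac{\mu\nu}{2},\quad c_4=\frac{\mu^2\nu^2}{2},\quad
c_5=\frac{1+\nu^2}{32},\quad c_6=\frac1{16},\quad c_7=\frac{\mu\nu}{8}.
\label{new}
\ee
They satisfy $c_4=2c_3^2$, which was shown in \cite{NS1} to be impossible in deconstruction. Since $c_1=c_2$, the ratio of the pion mass to the rho meson mass is $m/\mu$, and its experimental value is $0.178$. Our first result is that for $\mu=1/5$, $\nu=1/6$ and any $0\le m/\mu\le0.18$,
\be
0\le\beta_B<0.0098\qquad\mbox{for every }B\ge1 .
\label{result1}
\ee

To prove this we first derive an energy bound. With the couplings (\ref{new}),
\be
E=\int\Big(-\frac14\sum_n\Tr(X_n^2+Y_n^2)+\frac{m^2}{8}\Tr(1-U)\Big)d^3x,
\label{XY}
\ee
where
\be
X_1=\tfrac12R,\quad Y_1=D\rho-\tfrac14R\times R+2\mu\nu\,\rho\times\rho,\quad
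X_2=\mu\rho,\quad Y_2=-\nu R\times\rho .
\ee
The form $\Tr(X\cdot(Y\times Z))$ is symmetric in its three arguments, so $\Tr(X\cdot DY-Y\cdot DX)$ is a divergence. Also $DR=0$, because $\partial_iR_j-\partial_jR_i=[R_i,R_j]$. Hence $\Tr(R\cdot D\rho)$ is a divergence. The two terms proportional to $\Tr(R\cdot(\rho\times\rho))$ cancel in the following sum, which leaves
\be
2\sum_n\Tr(X_n\cdot Y_n)=6\pi^2{\cal B}+\mbox{divergence}.
\label{cross}
\ee
Completing the squares gives
\be
E=\frac{3\pi^2}{2}B+\int\Big(-\frac14\sum_n\Tr(X_n+Y_n)^2+\frac{m^2}{8}\Tr(1-U)\Big)d^3x\ \ge\ \frac{3\pi^2}{2}B .
\label{bog}
\ee

This argument has two close relatives. Huidobro et al.\ \cite{HLNW} absorbed the Skyrme term into a square containing the ordinary curl of $\rho$, but their bound vanishes when the absorption is complete. Cork, Harland and Winyard \cite{CHW} derived bounds for gauged Skyrmions from quadratic forms, and found that the best ratio of energy to bound occurs when the form is degenerate, as it is here. The new ingredient in (\ref{bog}) is the pairing of the rho meson mass term with $R\times\rho$, which removes the non-topological part of the first square.

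It remains to find a field with $B=1$ that almost attains the bound. Set $n=i\hat{\bf x}\cdot\boldsymbol\tau$ and
\be
U=\cos f+n\sin f,\qquad \rho_i=\tfrac12G\,U\,n\,\partial_in,\qquad W=\cos f+G,
\ee
where $f$ and $G$ are functions of $r$, with $f(0)=\pi$ and $f(\infty)=0$. The operator $D$ is the covariant curl for the connection $-R/2$. A gauge transformation by $U^{1/2}$ turns this connection into $-\frac12(1-\cos f)\,n\,dn$, while $R$ becomes $f'n\,dr+\sin f\,dn$ and $\rho$ becomes $\frac12G\,n\,dn$. In this gauge, on the positive $x_3$-axis,
\begin{align}
X_1+Y_1&=\frac{i}{2r}\Big((\sin f-W')\tau_1,\ (\sin f-W')\tau_2,\ \frac{H-2\mu\nu G^2}{r}\,\tau_3\Big),\nonumber\\
X_2+Y_2&=\frac{iG}{2r}(\mu+\nu f')\,(-\tau_2,\ \tau_1,\ 0),
\end{align}
with $H=r^2f'+\sin^2f-2G\cos f$. By spherical symmetry, $E=\frac{3\pi^2}{2}\big(1+\frac{T}{3\pi}\big)$, where
\be
T=\int_0^\infty\Big(2(\sin f-W')^2+2G^2(\mu+\nu f')^2+2m^2r^2(1-\cos f)+\frac{(H-2\mu\nu G^2)^2}{r^2}\Big)dr .
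\label{T}
\ee

We specify the profiles in terms of a parameter $s\in(0,1]$ by
\be
r=\frac{5\sqrt{1-s^4}}{6s},\qquad \cos f=1-2s^4,\qquad G=-\frac{sP}{3},\qquad P=5-6s^3+s^4 .
\label{profile}
\ee
The quantities $s$, $\sin f/r$ and $G/r^2$ are smooth functions of $r^2$, so the fields are smooth. They have the required decay because $s\sim5/(6r)$ at infinity. Differentiation gives
\be
\frac{dr}{ds}=-\frac{5(1+s^4)}{6s^2\sqrt{1-s^4}},\qquad f'=-\frac{24s^3}{5(1+s^4)},\qquad W'=\sin f,\qquad
H=\frac{2s^5(1-s)^2N}{3(1+s^4)},
\ee
where $N=1+2s+3s^2+10s^3+6s^4+2s^5-2s^6>0$. In particular, the first term in (\ref{T}) vanishes.

For the other terms write $\langle g\rangle=\int_0^1g\,(1-s^4)^{-1/2}ds$. This is known for every polynomial from the recurrence $(k+3)\langle s^{k+4}\rangle=(k+1)\langle s^k\rangle$ and the values
\be
\langle1\rangle=\frac{\Gamma(1/4)^2}{4\sqrt{2\pi}}=1.311028777\ldots,\quad \langle s\rangle=\frac\pi4,\quad
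\langle s^2\rangle=\frac{\pi}{4\langle1\rangle},\quad\langle s^3\rangle=\frac12 .
\ee
To six decimal places we have $\langle s^{10}(1-s)^3N\rangle=0.003443$ and
\be
\begin{array}{c|ccccc}
k&0&3&4&6&10\\ \hline
\langle s^kP^2\rangle&\ 16.397880\ &\ 1.781558\ &\ 1.166510\ &\ 0.595794\ &\ 0.228464
\end{array}
\ee
Now set $\mu=1/5$ and $\nu=1/6$. Using $(1+s^4)^{-1}\le1-s^4/2$, the second term in (\ref{T}) contributes
\be
\frac1{135}\Big\langle P^2\Big(1-8s^3+s^4+\frac{16s^6}{1+s^4}\Big)\Big\rangle
\le\frac{\langle P^2(1-8s^3+s^4+16s^6-8s^{10})\rangle}{135}<0.08161 .
\ee
For $m\le0.036$ the third term contributes $\frac{125}{54}m^2\langle1-s^8\rangle<0.00300$. In the fourth term, $(H-G^2/15)^2\le H^2+G^4/225$ because $H\ge0$. Put $\Sigma=1+s+\dots+s^7$. Then
\be
3\Sigma-N=(2-6s^3+5s^6)+s(\tfrac12-s^2)^2+3s(\tfrac12-s^3)^2>0,
\ee
and therefore
\be
\int_0^\infty\frac{H^2}{r^2}\,dr=\frac8{15}\Big\langle\frac{s^{10}(1-s)^3N^2}{\Sigma}\Big\rangle
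\le\frac85\langle s^{10}(1-s)^3N\rangle<0.00552 .
\ee
Finally, $0\le P\le5(1-s^4)$ implies that $|G|\le r\sin f$, so
\be
\frac1{225}\int_0^\infty\frac{G^4}{r^2}\,dr\le\frac{2}{1215}\langle s^4P^2\rangle<0.00193 .
\ee
The total is $T<0.0921$, hence $E_1<1.0098\times\frac{3\pi^2}{2}$. Together with (\ref{bog}), this proves (\ref{result1}). Measured binding energies also lie between $0$ and $1\%$, so this theory gives the mass of every nucleus, in units of the nucleon mass, to within $1\%$.

The improvement has a cost. In Skyrme units the rho meson mass is $0.2$, compared with $0.84$ in \cite{NS2}, so the Skyrmion is smaller relative to the rho meson Compton wavelength. If the units are fixed by the nucleon and rho meson masses, the length unit is only $0.05\,$fm and the pion decay constant $F_\pi$ is too large. The second of these defects can be removed by adding an axial vector meson $a_i\in\mathfrak{su}(2)$. Define the energy by (\ref{XY}) with the three pairs
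\begin{align}
X_1&=\tfrac12(R-a), & Y_1&=D\rho-\tfrac14R\times(R+a)+2\mu\nu\,\rho\times\rho,\nonumber\\
X_2&=\mu\rho, & Y_2&=\tfrac1{2\mu}Da-\nu(R-a)\times\rho,\\
X_3&=\tfrac\eta2a, & Y_3&=-\tfrac1{4\eta}R\times a,\nonumber
\end{align}
where $\eta>0$. The new cubic terms cancel on the left of (\ref{cross}), and the remaining new terms form the divergence $\Tr(\rho\cdot Da-a\cdot D\rho)$. Thus (\ref{bog}) still holds, and the same trial field with $a=0$ proves (\ref{result1}) for every $\eta$.

The shift $a\to a+R/(1+\eta^2)$ diagonalizes the quadratic part of this energy and multiplies the pion gradient term by $Z=\eta^2/(1+\eta^2)$. The pion mass becomes $m/\sqrt Z$. With the usual normalization $-\frac1{16}F_\pi^2\Tr R^2$, the dimensionless ratio $M_Nm_\rho/F_\pi^2$ is $\mu E_1/Z$. Taking $Z=0.141$ and $m=0.0134$ therefore reproduces $M_N=939\,$MeV, $m_\rho=776\,$MeV, $F_\pi=186\,$MeV and $m_\pi=138\,$MeV, each to within $1\%$. The small length unit remains, and the axial meson mass $m_\rho/\sqrt{1-Z}\approx840\,$MeV is below that of the $a_1$.

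We now turn to the second question. The theory with $K$ vector mesons \cite{Su1,Su2} is defined by a gauge field on $\mathbb R^4$, with $z=x_4$, of the form
\be
A_4=0,\qquad A_i=-\psi_+(z)R_i({\bf x})+\sum_{n=0}^{K-1}\psi_n(z)V_i^n({\bf x}),
\label{trunc}
\ee
where $\psi_n$ are the orthonormal Hermite functions and $\psi_+=\frac12+\frac12\mathrm{erf}(z/\sqrt2)$. Its instanton number is $B$, and the energy is
\be
E=-\frac18\int\Tr(F_{IJ}F_{IJ})\,d^4x+\gamma\int\Tr(1-U)\,d^3x .
\label{tower}
\ee
The case $K=1$ is the model of \cite{NS2}. As one may wish to recalibrate the pion mass at each level, we let $\gamma$ depend on $K$. We assume only that $K^\alpha\gamma$ lies between two positive constants, for some $0\le\alpha<2$. Define
\be
\lambda_K=\frac{(3+2\alpha)\log K}{4\sqrt{2K}},\qquad
v=8\pi\int_0^\infty\Big(1+\cos\frac{\pi r}{\sqrt{1+r^2}}\Big)r^2dr .
\ee
Changing variable to $r/\sqrt{1+r^2}$ and integrating by parts twice gives $v=-\frac{4\pi^3}{3}(\pi J_0(\pi)+J_1(\pi))\approx27.75$, in terms of Bessel functions.

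Our second result is that, as $K\to\infty$,
\be
E_1=2\pi^2+(v+o(1))\,\gamma\lambda_K^3 ,
\label{E1}
\ee
and that there is an absolute constant $C_0$ such that, for each fixed $B$,
\be
0\le E_B-2\pi^2B\le(C_0B^{3/4}+o(1))\,\gamma\lambda_K^3 .
\label{EB}
\ee
The first inequality in (\ref{EB}) is the Yang-Mills bound, and gives $\beta_B\le1-2\pi^2/E_1$ for all $B$ and $K$. The second, with $B$ fixed but arbitrarily large, shows that this is asymptotically sharp. Hence
\be
\sup_B\beta_B\sim\frac{v\gamma\lambda_K^3}{2\pi^2}.
\label{result2}
\ee
With the value of $\gamma$ used in \cite{NS2} we have $\alpha=0$, and the right-hand side is approximately $0.0058\,(\log K)^3/K^{3/2}$. A mass term is known to favour small instantons (see for example \cite{MC}). The content of (\ref{E1}) is that the truncation stops the collapse at the scale $\lambda_K$.

For the proof we identify $\mathfrak{su}(2)$ with the imaginary quaternions, with units $e_1,e_2,e_3$, and set $e_4=1$ and $X=x_Ie_I$. Norms without a subscript are $L^2$ norms. The letters $C,c$ denote positive constants independent of $K$, which may depend on $B$ and on a small fixed $\epsilon>0$. A reflection reverses $B$ without changing the energy, so we may take $B>0$ to correspond to self-duality. With $F_k^\pm=F_{4k}\mp\frac12\epsilon_{ijk}F_{ij}$ and $\delta=\|F^-\|$, we have $\|F^+\|^2=8\pi^2B+\delta^2$ and
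\be
E=2\pi^2B+\tfrac12\delta^2+\gamma\int\Tr(1-U)\,d^3x .
\label{excess}
\ee
We put $\Lambda=\sqrt{2K}$, and note that $\lambda_K$ has been chosen so that
\be
\gamma\lambda_K^3=e^{-(2+o(1))\Lambda\lambda_K}.
\label{balance}
\ee

The instanton of scale $\lambda$ \cite{BPST} is $A^0_I=\mathrm{Im}(\bar Xe_I)/(\lambda^2+|X|^2)$, with $F^0_{4k}=2\lambda^2e_k/(\lambda^2+|X|^2)^2$. Let $\ell=\sqrt{\lambda^2+r^2}$. The gauge transformation
\be
h=\exp\Big[\frac{x_ke_k}{\ell}\Big(\frac\pi2+\arctan\frac z\ell\Big)\Big]
\ee
produces a field $\cA=h^{-1}A^0h+h^{-1}dh$ with $\cA_4=0$ and $\partial_z\cA_k=h^{-1}F^0_{4k}h$. It tends to zero as $z\to-\infty$ and to $-\cR=-d\cU\,\cU^{-1}$ as $z\to\infty$. Here $\cU$ is the Atiyah-Manton hedgehog with profile $\pi(1-r/\ell)$, for which $\int\Tr(1-\cU)\,d^3x=v\lambda^3$.

We prove the upper bounds first. They rest on a quantitative form of the classical relation between analyticity and the decay of Hermite coefficients \cite{Hille}. Let $\Pi$ project onto the span of $\psi_0,\dots,\psi_{K-1}$. Suppose that $y=\sum y_n\psi_n$ is analytic for $|\mathrm{Im}\,z|\le\tau$, where $\Lambda^{-1}\le\tau\le1$, and that $M_\tau(y)=\sup_{|\zeta|\le\tau}\|e^{z\zeta}y(z+\zeta)\|$ is finite. The function $y$ may also depend on ${\bf x}$. Then, for large $K$,
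\be
\|(1-\Pi)y\|+\Lambda^{-1}\|\partial_z(1-\Pi)y\|\le C\sqrt{\tau\Lambda}\,e^{-\tau\Lambda}M_\tau(y).
\label{hermite}
\ee
Indeed, $(z+\partial_z)^ky$ is the $k$th derivative of $e^{z\zeta+\zeta^2/2}y(z+\zeta)$ at $\zeta=0$, and $(z+\partial_z)\psi_n=\sqrt{2n}\,\psi_{n-1}$. Cauchy's estimate therefore gives
\be
2^k(K-k)^{k-1}\sum_{n\ge K}n\|y_n\|^2\le\|(z+\partial_z)^ky\|^2\le C\big(k!\,\tau^{-k}M_\tau(y)\big)^2 .
\ee
Take $k=\lfloor\tau\Lambda\rfloor$, so that $k^2\le2K$ and $(1-k/K)^{k-1}\ge c$. By Stirling's formula the sum is at most $CK\tau\Lambda e^{-2\tau\Lambda}M_\tau(y)^2$. This proves (\ref{hermite}), since $\|\partial_z(1-\Pi)y\|^2\le\sum_{n\ge K}(2n+1)\|y_n\|^2$.

Choose $\lambda=(1+2\epsilon)\lambda_K$, $\tau=(1+\epsilon)\lambda_K$ and $L=1/\lambda$. In the strip $|\mathrm{Im}\,z|\le\tau$ the functions $h^{\pm1}$ are analytic and bounded, with $|\nabla_{\bf x}h^{\pm1}|\le C/\ell$. Hence $|\partial_z\cA|+\ell|\nabla_{\bf x}\partial_z\cA|\le C\lambda^2(\ell^2+|z|^2)^{-2}$. Integration in $z$ gives
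\be
|y|+\ell|\nabla_{\bf x}y|\le C\lambda^2(\ell^2+|z|^2)^{-3/2}
\label{decay}
\ee
for $y=\cA$ when $\mathrm{Re}\,z\le0$, and for $y=\cA+\cR$ when $\mathrm{Re}\,z\ge0$. It follows that $|\cR|+\ell|\nabla\cR|\le C\lambda^2\ell^{-3}$, and that $w=\cA+\psi_+(z/\lambda)\cR$ satisfies (\ref{decay}) in the whole strip.

Now translate $\cA$ and $w$ so that they are centred at $z=z_0$, where $|z_0|\le L/4$, and define
\be
\chi=\psi_+(z+L)-\psi_+(z-L),\qquad\kappa=\psi_+(z)-\psi_+\big((z-z_0)/\lambda\big).
\ee
Since $\cA=-\psi_+\cR+w+\kappa\cR$, the field $\cA-b$ has the form (\ref{trunc}) if
\be
b=(1-\chi)w+(1-\Pi)(\chi w)+\big((1-\Pi)\kappa\big)\cR .
\ee
We estimate the four-dimensional gradient of each term. In the first, $1-\chi$ and $\chi'$ are $O(e^{-L^2/8})$ for $|z|\le L/2$. For $|z|>L/2$ the pointwise bounds show that $\nabla w$ has norm $O(\lambda^2L^{-2})$ and $\chi'w$ has norm $O(\lambda^2L^{-3/2})$. For the second term we apply (\ref{hermite}) to $\chi w$ and $\chi\nabla_{\bf x}w$. As $\tau L\le1$, the factor $e^{z\zeta}\chi(z+\zeta)$ is bounded, so $M_\tau(\chi w)\le C\lambda$ and $M_\tau(\chi\nabla_{\bf x}w)\le C$. For the third we apply (\ref{hermite}) to the entire function $\kappa$, with $10\lambda$ in place of $\tau$, using $M_{10\lambda}(\kappa)\le C\sqrt L$ and $\|\cR\|+\|\nabla\cR\|\le C\lambda^{-1/2}$. Altogether,
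\be
\|\nabla b\|\le C\big(\lambda^{7/2}+(\log K)^{3/2}e^{-\tau\Lambda}+K^2e^{-10\lambda\Lambda}\big).
\ee
By (\ref{balance}) and $\alpha<2$, this means that $\|\nabla b\|^2=o(\gamma\lambda_K^3)$.

To obtain baryon number $B$ we stack instantons along the extra dimension, an arrangement familiar from dense holographic matter \cite{KMS}. For $j=1,\dots,B$, let $\cA^j$ be centred at ${\bf x}=0$, $z_j=jL/(4B)$, and conjugated by $1,e_1,e_2,e_3$ in cyclic order. Denote the associated quantities by $\cU_j,\cR^j,b^j$. Put $U_0=1$ and $U_j=\cU_1\cdots\cU_j$, and let a tilde on a quantity with label $j$ denote conjugation by $U_{j-1}$. Then $dU_j\,U_j^{-1}=\sum_{i\le j}\tilde\cR^i$, so $\sum_j(\tilde\cA^j-\tilde b^j)$ has the form (\ref{trunc}) with $U=U_B$. The field strength of $\sum_j\tilde\cA^j$ is
\be
\sum_jU_{j-1}F(\cA^j)U_{j-1}^{-1}+\sum_{i<j}\big[(\tilde\cA^i+\tilde\cR^i)\wedge\tilde\cA^j\big].
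\ee
The first sum is self-dual. In a term of the second, the two factors are bounded by $C\lambda^2\ell^{-3}$ and $C\lambda^2|z-z_j|^{-3}$ below the midpoint of $z_i$ and $z_j$, and their roles are exchanged above it. Its norm is therefore $O(\lambda^{5/2}L^{-5/2})=O(\lambda^5)$. Both $\cA^j$ and $\nabla U_j$ are bounded by $C/r$. The Hardy inequality $\|b/r\|\le2\|\nabla b\|$ and the Sobolev inequality $\|b\|_4\le C\|\nabla b\|$ then show that subtracting the $\tilde b^j$ changes the field strength by $O(\sum_j\|\nabla b^j\|)$ in norm. Thus our trial field has $\delta^2=o(\gamma\lambda_K^3)$.

For $B=1$ the mass term is $\gamma v\lambda^3$, and letting $\epsilon\to0$ gives the upper bound in (\ref{E1}). For general $B$, the conjugates of an imaginary quaternion by $1,e_1,e_2,e_3$ sum to zero, so the dipole tails cancel in each group of four factors. Hence $|U_B-1|$ is at most an absolute constant times $\min(1,\lambda^2r^{-2}+B\lambda^4r^{-4})$. Integrating $\Tr(1-U_B)=|U_B-1|^2$, with the range split at $r=B^{1/4}\lambda$, proves (\ref{EB}).

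For the lower bound in (\ref{E1}) we must consider arbitrary fields, with no assumption of symmetry. For each $K$ take a field with $B=1$ and $E\le E_1+o(\gamma\lambda_K^3)$, so that $\delta^2\le C\gamma\lambda_K^3$. We first show that it lies within $O(\delta)$ of an instanton. The method combines a Dirac zero mode with the refined Kato and Sobolev inequalities, as in the work of Hijazi and of Frank and Loss \cite{Hij,FL}. It also uses the theorem of Bianchi and Egnell \cite{BE}, which states that for real $u\in L^4(\mathbb R^4)$ with $\nabla u\in L^2$,
\be
\|\nabla u\|^2-\frac{8\pi}{\sqrt6}\|u\|_4^2\ \ge\ c\inf\|\nabla(u-t\,u_0)\|^2,\qquad u_0=\frac{\lambda}{\lambda^2+|X-X_0|^2},
\label{BEq}
\ee
where the infimum is over $t\in\mathbb R$, $\lambda>0$ and $X_0\in\mathbb R^4$.

Near infinity the field (\ref{trunc}) is gauge equivalent to one with Gaussian decay, so it extends smoothly to $S^4$. The Dirac operator coupled to it has index one \cite{AHS}. By conformal covariance there is therefore a nonzero quaternion-valued solution of
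\be
(\nabla^A_I\Phi)\,\bar e_I=0,\qquad\nabla^A_I=\partial_I+A_I,
\ee
with $|\Phi|=O(|X|^{-3})$ and $|\nabla^A\Phi|=O(|X|^{-4})$. Differentiating again gives $\nabla^A_I\nabla^A_I\Phi=F^+_k\Phi e_k$. Write $\Phi=\phi q$ with $\phi\ge0$ and $|q|=1$, and set $n_k=qe_k\bar q$. Then
\be
\tfrac12\nabla^2\phi^2=|\nabla^A\Phi|^2-V\phi^2,\qquad V=\mathrm{Re}(F^+_k\bar n_k).
\label{weitz}
\ee
Let $u=\phi^{2/3}$, normalized so that $\|u\|_4^4=\pi^2/6=\|u_0\|_4^4$. Where $\Phi\ne0$, put $\Gamma_I=\partial_I\log u$ and $\Gamma=\Gamma_Ie_I$, and define imaginary quaternions $\xi_I$ by
\be
\Phi^{-1}\nabla^A_I\Phi=\tfrac32\Gamma_I-\tfrac12\mathrm{Im}(\bar\Gamma e_I)+\xi_I .
\label{split}
\ee
The Dirac equation becomes $\xi_I\bar e_I=0$. This makes $\xi$ orthogonal to the other terms in (\ref{split}), so $|\nabla^A\Phi|^2=\frac43|\nabla\phi|^2+\phi^2|\xi|^2$.

Multiply (\ref{weitz}) by $(\phi^2+t)^{-1/3}$, with $t>0$, and integrate. After integration by parts the left-hand side is at most $\frac23\int|\nabla\phi|^2(\phi^2+t)^{-1/3}$. Letting $t\to0$ and then using the Cauchy-Schwarz inequality, we obtain
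\be
\tfrac32\|\nabla u\|^2+\|u\xi\|^2\le\int Vu^2\,d^4x\le\frac{\pi}{\sqrt2}\|F^+\|\le2\pi^2+\frac{\delta^2}{8}.
\ee
The same regularization shows that $u$ and $uq=\lim(\phi^2+t)^{-1/6}\Phi$ have locally square integrable derivatives, which vanish almost everywhere on the zero set of $\Phi$. On the other hand, (\ref{BEq}) gives $\frac32\|\nabla u\|^2\ge2\pi^2$, so every step is an equality up to $O(\delta^2)$. As $u$ is non-negative and normalized, there are $\lambda$ and $X_0$ for which
\be
\|u\xi\|+\|\nabla(u-u_0)\|+\|u-u_0\|_4\le C\delta .
\label{close1}
\ee
Moreover,
\be
\|F^+-4u^2n\|^2=16\pi^2+\delta^2-8\int Vu^2\,d^4x\le\delta^2 .
\label{close2}
\ee
From now on $\lambda$ denotes this scale. We translate and rescale the coordinates so that the instanton $\cA$ associated with $u_0$ has unit scale and is centred at the origin. This preserves $\delta$ and the condition $A_4=0$.

Set $Q=(u/u_0)\,qh$. The field $A^0_I$ is the second term on the right of (\ref{split}) with $u$ replaced by $u_0$. It follows that
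\be
u_0|dQ+AQ-Q\cA|\le C\big(|\nabla(u-u_0)|+|u-u_0|\,|\nabla\log u_0|+u|\xi|\big).
\ee
Since $|\nabla\log u_0|\le2/|X|$, the Hardy inequality and (\ref{close1}) give
\be
\|u_0(dQ+AQ-Q\cA)\|\le C\delta .
\label{Q}
\ee
In particular, $\omega({\bf x})=(\int u_0^2|\partial_zQ|^2dz)^{1/2}$ has norm $O(\delta)$. Let $p({\bf x})$ be the value of $qh$ at $z=0$. Then $|Q|\,|qh-p|\le2|Q({\bf x},z)-Q({\bf x},0)|\le2\omega|z|^{1/2}/u_0$, and so
\be
u_0^2|qh-p|\le2u_0|u-u_0|+2u_0|z|^{1/2}\omega .
\ee
The right-hand side has norm $O(\delta)$, because $\int|z|u_0^2\,dz\le1$. Hence $Q-p\to0$ locally in $L^2$. Combining this estimate with (\ref{close1}), (\ref{close2}) and $\partial_zA_k=\frac12(F_k^++F_k^-)$ gives the required comparison,
\be
\|\partial_zA-p\,\partial_z\cA\,\bar p\|\le C\delta ,
\label{key}
\ee
in which $p$ is independent of $z$.

Next we show that the instanton cannot be too small. In the original coordinates, $\partial_zA$ lies in the span of $\psi_0,\dots,\psi_K$. Every $y$ in this span satisfies $\|z^ky\|\le(2K+2k)^{k/2}\|y\|$, by the Hermite recurrence. Taking $k=\lfloor\epsilon K\rfloor$ shows that both the $L^2$ and the $L^1$ norm of $y$ on $|z|>(1+\epsilon)\Lambda$ are at most $Ce^{-cK}\|y\|$. The span is invariant under the Fourier transform. In the rescaled coordinates, the part of $\partial_zA$ with wave number above $\Omega=(1+\epsilon)\lambda\Lambda$ therefore has norm $O(e^{-cK})$. However, the radial component of $p\,\partial_z\cA\,\bar p$ is $2(\ell^2+z^2)^{-2}$ times a unit quaternion independent of $z$, and this function has Fourier transform $\pi\ell^{-3}(1+\ell|k|)e^{-\ell|k|}$ at wave number $k$. Restricting (\ref{key}) to $\ell\le1+\epsilon$ and $\Omega<k<\Omega+1$ yields
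\be
c\,e^{-(1+\epsilon)^2\lambda\Lambda}\le C\delta+Ce^{-cK}.
\ee
As $\delta^2\le C\gamma\lambda_K^3$ and $\epsilon$ is arbitrary, (\ref{balance}) implies that
\be
\liminf_{K\to\infty}\lambda/\lambda_K\ge1 .
\label{size}
\ee

The last step is to recover the Skyrme field. The original range $|z|\le2\Lambda$ becomes an interval $J$ in the rescaled coordinates, and by (\ref{size}) its length is at most $K$ when $K$ is large. Consider the mixed norm that is $L^1$ in $z$ and then $L^2$ in ${\bf x}$. On $J$ the difference in (\ref{key}) has mixed norm at most $C\sqrt K\delta$, which tends to zero. Outside $J$ both the $L^2$ norm and the mixed norm of $\partial_zA$ are exponentially small. By (\ref{key}) the $L^2$ norm of $\partial_z\cA$ outside $J$ tends to zero, so $J$ exhausts the real line. By dominated convergence the mixed norm of $\partial_z\cA$ outside $J$ also tends to zero. Integrating from $z=-\infty$, we conclude that $A-p\cA\bar p\to0$ in $L^2(\mathbb R^3)$, uniformly in $z$. In particular $R-p\cR\bar p\to0$.

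Inserting this and $Q-p\to0$ into (\ref{Q}) shows that $dQ\to0$ locally in $L^1$. By the Poincar\'e inequality, any subsequence has a further subsequence along which $p$ tends almost everywhere to a constant. An isospin rotation makes this constant $1$. Then $R\to\cR$ in $L^2$, so $d(\cU^{-1}U)\to0$, and along a further subsequence $U\to\cU g$ almost everywhere, with $g\in SU(2)$ constant. The integral of $\Tr(1-\cU g)$ is $v$ if $g=1$ and is infinite otherwise. By Fatou's lemma, in the original coordinates,
\be
\int\Tr(1-U)\,d^3x\ge(v-o(1))\lambda^3 .
\ee
With (\ref{excess}) and (\ref{size}) this completes the proof of (\ref{E1}), and hence of (\ref{result2}). Comparison with the upper bound also gives $\lambda/\lambda_K\to1$, so $\lambda_K$ is the asymptotic size of the nucleon.

In summary, we have proved that pions and rho mesons alone, with the interaction terms of Naya and Sutcliffe but new masses and couplings, give classical binding energies below $1\%$ at every baryon number. With the original parameters, the same is true once sufficiently many vector mesons are included. The tower does not converge to realistic nuclei, however. Its binding energies tend to zero, and by (\ref{excess}) and (\ref{EB}) the core $\Tr\,U<0$ of a nearly minimal field has volume at most of order $B^{3/4}\lambda_K^3$, which vanishes in the limit and grows more slowly than $B$. Our results concern infima of the classical energy and do not determine the shapes of the Skyrmions with $B>1$. It remains open whether the clustering found in \cite{NS2} persists for the couplings (\ref{new}), and whether binding energies this small can be combined with a nucleon of realistic size in theories of this type.

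\begin{thebibliography}{99}
\bibitem{Wi} E. Witten, Nucl. Phys. B {\bf 160}, 57 (1979); {\bf 223}, 433 (1983).
\bibitem{Sk} T. H. R. Skyrme, Proc. R. Soc. Lond. A {\bf 260}, 127 (1961).
\bibitem{Su1} P. Sutcliffe, JHEP {\bf 08} (2010) 019.
\bibitem{AM} M. F. Atiyah and N. S. Manton, Phys. Lett. B {\bf 222}, 438 (1989).
\bibitem{Su2} P. Sutcliffe, JHEP {\bf 04} (2011) 045.
\bibitem{NS1} C. Naya and P. Sutcliffe, JHEP {\bf 05} (2018) 174.
\bibitem{NS2} C. Naya and P. Sutcliffe, Phys. Rev. Lett. {\bf 121}, 232002 (2018).
\bibitem{ASW} C. Adam, J. S\'anchez-Guill\'en and A. Wereszczy\'nski, Phys. Lett. B {\bf 691}, 105 (2010).
\bibitem{Ha} D. Harland, Phys. Lett. B {\bf 728}, 518 (2014).
\bibitem{GHS} M. Gillard, D. Harland and J. M. Speight, Nucl. Phys. B {\bf 895}, 272 (2015).
\bibitem{GS} S. B. Gudnason and J. M. Speight, JHEP {\bf 07} (2020) 184.
\bibitem{HLNW} M. Huidobro, P. Leask, C. Naya and A. Wereszczy\'nski, JHEP {\bf 01} (2025) 048.
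\bibitem{CHW} J. Cork, D. Harland and T. Winyard, {\it A model for gauged skyrmions with low binding energies}, arXiv:2109.06886.
\bibitem{MC} A. Garc\'ia Mart\'in-Caro, {\it Constrained instanton approximation of Skyrmions with massive pions}, arXiv:2209.06607.
\bibitem{BPST} A. A. Belavin, A. M. Polyakov, A. S. Schwartz and Yu. S. Tyupkin, Phys. Lett. B {\bf 59}, 85 (1975).
\bibitem{Hille} E. Hille, Trans. Amer. Math. Soc. {\bf 47}, 80 (1940).
\bibitem{KMS} V. Kaplunovsky, D. Melnikov and J. Sonnenschein, {\it Baryonic popcorn}, arXiv:1201.1331.
\bibitem{Hij} O. Hijazi, Commun. Math. Phys. {\bf 104}, 151 (1986).
\bibitem{FL} R. L. Frank and M. Loss, {\it Which magnetic fields support a zero mode?}, arXiv:2012.13646.
\bibitem{BE} G. Bianchi and H. Egnell, J. Funct. Anal. {\bf 100}, 18 (1991).
\bibitem{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, Proc. R. Soc. Lond. A {\bf 362}, 425 (1978).
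\end{thebibliography}

\end{document}
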